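# The Markov–Krein identity of arbitrary order and beta-gamma processes: a proof without posterior calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of a theorem of James (2003, 2005). The theorem identifies the Cauchy–Stieltjes transform of any order $q$ of a Dirichlet mean with the Laplace functional of a beta-gamma process, and evaluates it as a sum over partitions. The proofs given by James rest on a prior to posterior analysis. We show that the partition sum is the $n$th derivative of the Laplace functional of the ordinary gamma process, averaged over one beta variable. No posterior distribution, urn scheme or disintegration is used. The proof allows atoms in the base measure, signed integrands and complex arguments.

*Keywords and phrases.* Beta-gamma process, Dirichlet process, gamma process, Markov–Krein identity.

## 1. Introduction

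Fix $\theta>0$ and a probability measure $H$, possibly with atoms, on a Polish space $\mathcal Y$. Write $T_a$ for a gamma variable with shape $a$ and scale 1, and $U_{a,b}$ for a beta variable, whose law is $\mathcal B(du|a,b)$. A gamma process with shape $\theta H$ is a random measure $\mu$ whose masses on disjoint sets $A_i$ are independent and distributed as $T_{\theta H(A_i)}$. We denote its law by $\mathcal G(d\mu|\theta H)$ and set
$$T=\mu(\mathcal Y),\qquad P=\mu/T .$$
Then $P$ is the Dirichlet process of Ferguson (1973), with law $\mathcal D(dP|\theta H)$. We study the means $P(g)=\int g\,dP$ of real measurable functions satisfying
$$\int_{\mathcal Y}\log(1+|g|)\,dH<\infty. \tag{1}$$

The basic result on these means is the Markov–Krein identity of Cifarelli and Regazzini (1990) [see also Diaconis and Kemperman (1996)]:
$$E\,(1+zP(g))^{-\theta}=e^{-\psi(z)},\qquad \psi(z)=\theta\int_{\mathcal Y}\log(1+zg)\,dH. \tag{2}$$
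Logarithms and powers take their principal values throughout. Tsilevich, Vershik and Yor (2000) derived (2) from the independence of $T$ and $P$. Lijoi and Regazzini (2004) replaced the order $\theta$ by an arbitrary $q>0$, obtaining a beta integral when $q<\theta$ and a contour integral when $q>\theta$.

James (2003, Theorem 4.1; 2005, Theorem 2.1) treated all orders at once by means of the beta-gamma laws
$$\mathcal{BG}(d\mu|\theta H,\theta-q)=\frac{\Gamma(\theta)}{\Gamma(q)}\,T^{q-\theta}\,\mathcal G(d\mu|\theta H). \tag{3}$$
He showed that the transform of order $q$ is the Laplace functional of (3), and expressed both as beta integrals summed over partitions. His argument disintegrates $\prod_i\mu(dY_i)\,\mathcal G(d\mu|\theta H)$, following Lo and Weng (1989), and finds the posterior of a beta-gamma process. It then evaluates two posterior integrals, matches them by a change of variable, and averages over the urn of Blackwell and MacQueen (1973).

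### 1.1. Preliminaries and outline

Our proof needs none of these steps. It rests on the fact that weighting $\mathcal G$ by a power of $T$ changes only the shape of $T$. An integer power $T^n$ raises the shape to $\theta+n$, and is produced by differentiating the Laplace functional $n$ times. Multiplication by a beta variable then lowers the shape to $q$. The partitions come from the product rule.

The ingredients are known, and we claim only the resulting proof.

- The argument for statement (i) below is that of Tsilevich, Vershik and Yor, with the weight (3) inserted. James also notes that (i) follows once (3) is known to be the law of $T_qP$. He derives that fact from the posterior mixture, using the beta-gamma relation (5) below. We go in the opposite direction.
- The joint transform of $T$ and $\mu(g)$ that we differentiate is equation (11) of James (2005). The link between partition sums and cumulants is classical, and is discussed for random measures in James (2002, Section 3.2).
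- James, Lijoi and Prünster (2008, equation (16)) observe that one derivative takes the transform of a two-parameter Poisson–Dirichlet mean from order $\theta$ to order $\theta+1$. For changes of order in general Stieltjes transforms, see Karp and Prilepkina (2011, Theorem 9).

Section 2 recalls three textbook facts, with proofs. Section 3 proves the theorem. Section 4 deduces James's distributional identities from it.

## 2. Three classical facts

**(A) Independence** [Lukacs (1955)]. *The total mass $T$ is distributed as $T_\theta$ and is independent of $P$.*

Take a finite partition of $\mathcal Y$, discard its $H$-null cells, and let $a_i=\theta H(A_i)$. The substitution $x_i=tp_i$ turns $\prod_i x_i^{a_i-1}e^{-x_i}dx_i$ into the product of $t^{\theta-1}e^{-t}dt$ and $\prod_i p_i^{a_i-1}dp$ on the simplex. This proves the claim, since the masses of finite partitions generate the $\sigma$-field of $P$.

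**(B) The Laplace functional.** *If $h$ is complex valued, satisfies (1), and has $\inf\operatorname{Re}h>-1$, then $\mu(|h|)<\infty$ almost surely and*
$$E\,e^{-\mu(h)}=\exp\Big\{-\theta\int_{\mathcal Y}\log(1+h)\,dH\Big\}. \tag{4}$$

For simple $h$, this is a product of the transforms $Ee^{-xT_a}=(1+x)^{-a}$, valid for $\operatorname{Re}x>-1$. Monotone convergence extends it to $h\ge0$. Applying that case to $\varepsilon|h|$ and letting $\varepsilon\downarrow0$ gives $\mu(|h|)<\infty$. In general, $\operatorname{Re}h\ge-r$ for some $r\in[0,1)$. Approximate $h$ by simple functions, rounding its real and imaginary parts toward zero. Dominated convergence applies on both sides, with bounds $e^{rT}$ and $\text{const}+\log(1+|h|)$.

The calculation in (A), with two cells, also gives the familiar relation
$$U_{a,b}\,T_{a+b}\overset{d}{=}T_a\qquad\text{(independent factors)}. \tag{5}$$

**(C) Derivatives of an exponential** [Faà di Bruno]. Let $\mathbf p$ range over the partitions of $\{1,\dots,n\}$, with $n(\mathbf p)$ cells of sizes $e_1,\dots,e_{n(\mathbf p)}$. *For a smooth function $K$,*
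$$(e^{K})^{(n)}=e^{K}\sum_{\mathbf p}\prod_{j=1}^{n(\mathbf p)}K^{(e_j)}. \tag{6}$$

For $n=0$ there is one partition, with no cells. The formula follows by induction: a further derivative falls either on $e^K$, making $\{n+1\}$ a new cell, or on one factor, adding $n+1$ to that cell.

## 3. The Markov–Krein identity of arbitrary order

Put
$$m_k(z)=\int_{\mathcal Y}(1+zg)^{-k}\,dH,\qquad 
\pi(\mathbf p|\theta)=\frac{\Gamma(\theta)}{\Gamma(\theta+n)}\prod_{j=1}^{n(\mathbf p)}\theta\,(e_j-1)!\,.$$
The $\pi(\mathbf p|\theta)$ are the probabilities of Ewens (1972) and Antoniak (1974), but here they serve only as an abbreviation.

**Theorem 3.1** (James). *Let $\theta,q>0$, let $g$ satisfy (1), and let $z\in\mathbb C$ satisfy $\inf\operatorname{Re}(zg)>-1$.*

*(i) One has*
$$\int(1+zP(g))^{-q}\,\mathcal D(dP|\theta H)=\int e^{-z\mu(g)}\,\mathcal{BG}(d\mu|\theta H,\theta-q).$$

*(ii) For every integer $n\ge0$ with $\theta+n>q$, both sides equal*
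$$\sum_{\mathbf p}\pi(\mathbf p|\theta)\int_0^1e^{-\psi(uz)}\prod_{j=1}^{n(\mathbf p)}m_{e_j}(uz)\;\mathcal B(du|q,\theta+n-q). \tag{7}$$
*In particular, with $q=\theta$ and any $n\ge1$, this represents the Laplace functional of the gamma process.*

*(iii) If $\theta>q$, both sides equal $\int_0^1e^{-\psi(uz)}\,\mathcal B(du|q,\theta-q)$.*

The hypothesis on $z$ includes the setting of James (2003), where $g\ge0$, for all $z\ge0$. It also includes signed $g$ with imaginary $z$. The 2003 version omits the factor $z$ in (ii) and (iii), and the 2005 version restores it.

**Proof.** Write $f=zg$, and take all auxiliary gamma and beta variables independent of each other and of $\mu$. For $c>0$, the weight $\Gamma(\theta)t^{c-\theta}/\Gamma(c)$ turns the density of $T_\theta$ into that of $T_c$. Since $\mu=TP$, fact (A) gives
$$\frac{\Gamma(\theta)}{\Gamma(c)}\,E\big[T^{c-\theta}F(\mu)\big]=E\,F(T_cP) \tag{8}$$
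whenever $F\ge0$ or either side converges absolutely.

By (8) with $c=q$, the right side of (i) is $Ee^{-T_qP(f)}$. This converges absolutely because $\inf\operatorname{Re}f>-1$. Integrating out $T_q$ gives $E(1+P(f))^{-q}$, which proves (i).

For (ii), replace $T_q$ by $U_{q,\theta+n-q}T_{\theta+n}$, as (5) allows, and use (8) with $c=\theta+n$:
$$E\,e^{-T_qP(f)}=\frac{\Gamma(\theta)}{\Gamma(\theta+n)}\int_0^1E\big[T^ne^{-u\mu(f)}\big]\,\mathcal B(du|q,\theta+n-q). \tag{9}$$
Fix $u\in(0,1)$. For real $t$ near $0$, formula (4) with $h=uf-t$ reads
$$E\,e^{tT-u\mu(f)}=e^{K(t)},\qquad K(t)=-\theta\int_{\mathcal Y}\log(1-t+uf)\,dH .$$
Here $K(0)=-\psi(uz)$, and $K^{(k)}(0)=\theta\,(k-1)!\,m_k(uz)$ for $k\ge1$. Differentiating $n$ times at $t=0$ gives, by (6),
$$E\big[T^ne^{-u\mu(f)}\big]=e^{-\psi(uz)}\sum_{\mathbf p}\prod_{j=1}^{n(\mathbf p)}\theta\,(e_j-1)!\,m_{e_j}(uz). \tag{10}$$
To justify differentiating under the integrals, choose $\varepsilon>0$ with $\operatorname{Re}(uf)\ge-1+2\varepsilon$. For $|t|<\varepsilon$ we then have $|1-t+uf|\ge\varepsilon$, and $|T^ke^{tT-u\mu(f)}|$ is at most the integrable variable $T^ke^{(1-\varepsilon)T}$.

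Substituting (10) into (9) gives (7). Statement (iii) is the case $n=0$. $\square$

James does not specify a range for $z$. The following two remarks, which are not needed for the theorem above, cover the remaining values.

**Remark 3.1.** *The same proof works at every $z$ for which the right side of (i) converges absolutely.*

Let $w=\operatorname{Re}f$. By (8), absolute convergence means $Ee^{-T_qP(w)}<\infty$, which forces $\mu(1+w)>0$ almost surely. Suppose that $A=\{1+w<-\delta\}$ had $H(A)>0$ for some $\delta>0$. We have
$$\mu(1+w)\le\mu((1+w)^+)-\delta\mu(A),$$
where $\mu(A)$ is unbounded and independent of the finite first term. So $\mu(1+w)$ would be negative with positive probability, a contradiction.

After changing $g$ on an $H$-null set, we therefore have $w\ge-1$. Then $\operatorname{Re}(uf)\ge-u>-1$ for each $u<1$, which is all that (10) requires. The assumed convergence justifies Fubini's theorem in (i) and (9). Finally, each term of (7) is dominated by the corresponding positive term with $w$ in place of $f$, and those terms have sum $Ee^{-T_qP(w)}<\infty$.

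**Remark 3.2.** *The left side of (i) equals (7) for all nonreal $z$, even where the Laplace functional diverges.*

For real $x$ and nonreal $z$, the number $1+zx$ avoids $(-\infty,0]$ and has modulus at least $|\operatorname{Im}z|/|z|$. Together with (1), this makes both expressions holomorphic in the upper and lower half-planes. They agree on the imaginary axis by Theorem 3.1, and hence throughout.

## 4. Representations of beta-gamma processes

The distributional identities of James (2003, Theorem 5.1) now follow without posterior analysis. Taking $g=0$ in (7) shows that $\pi(\cdot|\theta)$ is a probability distribution. Let $\mathbf p$ have this distribution. Given $\mathbf p$, let $G_j\sim T_{e_j}$ and $Y_j^*\sim H$ be mutually independent. Take all of these independent of the gamma process $\mu$.

**Corollary 4.1.** *Let $\mu_{\theta,\theta-q}$ have law (3), and let $n\ge0$ be an integer with $\theta+n>q$. With independent factors in each product,*
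$$\mu_{\theta,\theta-q}\overset d=T_qP\overset d=U_{q,\theta+n-q}\Big(\mu+\sum_{j=1}^{n(\mathbf p)}G_j\delta_{Y_j^*}\Big),\qquad T_\theta\,\mu_{\theta,\theta-q}\overset d=T_q\,\mu .$$
*In particular, $\mu_{\theta,\theta-q}\overset d=U_{q,\theta-q}\,\mu$ when $\theta>q$.*

**Proof.** The first equality is (8). For the second, take a bounded $g\ge0$ and condition on $\mathbf p$ and on $U_{q,\theta+n-q}=u$. We have $Ee^{-u\mu(g)}=e^{-\psi(u)}$ and $Ee^{-uG_jg(Y_j^*)}=m_{e_j}(u)$. So the random measure on the right has Laplace functional (7) with $z=1$, and Laplace functionals determine laws. In the last identity, both sides are distributed as $T_\theta T_qP$. $\square$

## 5. Closing remarks

Formula (8) by itself gives only statement (i). To reach (ii) by the Bayesian route, one must still represent $P$ as a mixture of its posteriors and find the law of the ties in the sample. The differentiation (10) replaces both steps, and the mixture representation of $P$ becomes a consequence: normalize the measures in Corollary 4.1.

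In this proof the partitions record derivatives rather than ties among observations. That is why (7), which James states for nonatomic $H$, holds unchanged when $H$ has atoms.

## References

Antoniak, C. E. (1974). Mixtures of Dirichlet processes with applications to Bayesian nonparametric problems. *Ann. Statist.* **2** 1152–1174.

Blackwell, D. and MacQueen, J. B. (1973). Ferguson distributions via Pólya urn schemes. *Ann. Statist.* **1** 353–355.

Cifarelli, D. M. and Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. *Ann. Statist.* **18** 429–442.

Diaconis, P. and Kemperman, J. (1996). Some new tools for Dirichlet priors. In *Bayesian Statistics 5*, 97–106. Oxford University Press.

Ewens, W. J. (1972). The sampling theory of selectively neutral alleles. *Theor. Popul. Biol.* **3** 87–112.

Ferguson, T. S. (1973). A Bayesian analysis of some nonparametric problems. *Ann. Statist.* **1** 209–230.

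James, L. F. (2002). Poisson process partition calculus with applications to exchangeable models and Bayesian nonparametrics. arXiv:math/0205093.

James, L. F. (2003). Functionals of Dirichlet processes, the Markov Krein identity and beta-gamma processes. arXiv:math/0310012.

James, L. F. (2005). Functionals of Dirichlet processes, the Cifarelli–Regazzini identity and beta-gamma processes. *Ann. Statist.* **33** 647–660.

James, L. F., Lijoi, A. and Prünster, I. (2008). Distributions of linear functionals of two parameter Poisson–Dirichlet random measures. *Ann. Appl. Probab.* **18** 521–551.

Karp, D. and Prilepkina, E. (2011). Generalized Stieltjes transforms: basic aspects. arXiv:1111.4271.

Lijoi, A. and Regazzini, E. (2004). Means of a Dirichlet process and multiple hypergeometric functions. *Ann. Probab.* **32** 1469–1495.

Lo, A. Y. and Weng, C. S. (1989). On a class of Bayesian nonparametric estimates: II. Hazard rate estimates. *Ann. Inst. Statist. Math.* **41** 227–245.

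Lukacs, E. (1955). A characterization of the gamma distribution. *Ann. Math. Statist.* **26** 319–324.

Tsilevich, N., Vershik, A. and Yor, M. (2000). Distinguished properties of the gamma process and related topics. arXiv:math/0005287.
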